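# Sharp Error Tolerances for Decomposition by Partial Linearization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly how accurately the subproblems of parallel successive convex approximation must be solved for all limit points to be stationary. The convergence theorem of Scutari, Facchinei, Song, Palomar, and Pang requires step-sizes $\gamma^n$ and tolerances $\varepsilon^n$ with $\sum(\gamma^n)^2<\infty$ and $\sum\gamma^n\varepsilon^n<\infty$. We prove: i) a necessary and sufficient condition on arbitrary schedules, in every dimension; for nonincreasing tolerances it reads $\sum\gamma^n(\varepsilon^n)^2<\infty$ in dimension at least three, and $\varepsilon^n\to0$ in dimensions one and two; ii) a convergence theorem, with a rate, that covers Jacobi and Gauss-Seidel updates and constant or diminishing steps; and iii) a converse for zero-mean errors, showing that square summability of regular step-sizes is necessary even when the noise is bounded. In particular, stochastic gradient descent with steps $1/\sqrt n$ and bounded martingale noise can have nonstationary limit points on a coercive function with Lipschitz gradient.

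## I. Introduction

In successive convex approximation (SCA), the users of a network minimize a nonconvex social function by repeatedly solving convex subproblems, each in its own variables. The solutions are seldom exact, since inner solvers are truncated and messages are quantized. The designer therefore needs to know how much error the method tolerates.

The basic answer is due to Scutari et al. [1, Th. 4]. If the subproblems are solved within distance $\varepsilon^n$, all limit points are stationary provided that
$$
\sum_n\gamma^n=\infty,\qquad \sum_n(\gamma^n)^2<\infty,\qquad \sum_n\gamma^n\varepsilon^n<\infty. \tag{1}
$$
Extensions to nonsmooth regularizers [2] and to communication graphs [3] use conditions of the same kind. Other works change the error model: they require the inexact solution to improve the exact surrogate [4], [5], or they assume summable optimality gaps for majorizing surrogates [6].

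A parallel literature treats gradient methods. With a Lipschitz gradient alone, the classical almost sure guarantee uses square-summable steps [7]. Slower steps and larger errors are allowed when the objective has a Sard property, which is obtained from high differentiability or semialgebraicity [8]–[11]. We know of no earlier result that identifies the exact threshold when this property is absent, for SCA or for the gradient method.

This paper finds that threshold. Group the iterations into windows in which the step-sizes add up to about one, and let $a_k$ be the sum of $\gamma^n\varepsilon^n$ over window $k$. We show that:

i) in dimension $N\ge3$, stationarity is guaranteed if and only if $\sum_k a_k^2<\infty$, and one fixed function on $\mathbb R^3$ defeats every other schedule;

ii) in dimension $N\le2$, it is guaranteed if and only if $a_k\to0$;

iii) for bounded zero-mean errors, $N\ge4$, and steps with $\gamma^n\downarrow0$ and $n\gamma^n\to\infty$, it is guaranteed almost surely if and only if $\sum_n(\gamma^n)^2<\infty$.

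The sufficiency proofs adapt auxiliary iterates [12] and time windows [13]–[15] to constrained best responses. The necessity proofs are the main novelty. They start from Whitney's discovery that a function can increase along an arc of critical points [16]. Sec. VI separates the borrowed ideas from the new ones.

Sec. II states the problem, and Sec. III introduces the main analytical device. Sec. IV gives the deterministic results and Sec. V the stochastic ones. Extensions, applications, and conclusions occupy Secs. VI–VIII. Proofs are in the Appendix.

## II. Problem Formulation

Users $i=1,\dots,I$ control blocks $x_i\in\mathcal K_i$ of a vector $x\in\mathcal K=\prod_i\mathcal K_i\subseteq\mathbb R^N$. The problem is
$$
\min_{x\in\mathcal K}\ U(x). \tag{2}
$$

**Assumptions.** Throughout the paper:

- A1) each $\mathcal K_i$ is nonempty, closed, and convex;
- A2) $U$ is $C^1$ near $\mathcal K$, and $\nabla U$ is $L$-Lipschitz on $\mathcal K$;
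- A3) $U$ is coercive on $\mathcal K$, with minimum value $U^\star$.

With $P_{\mathcal K}$ the Euclidean projection, define the residual
$$R(x)=\|x-P_{\mathcal K}(x-\nabla U(x))\|.$$
It is $(2+L)$-Lipschitz and vanishes exactly at the stationary points of (2). The values of $U$ at these points are the *stationary values*.

At iteration $n$, user $i$ has a differentiable surrogate $\tilde f_i^n(\cdot\,;y)$ built at a reference point $y\in\mathcal K$. We require constants $c>0$ and $M_i$ such that, for all $n$ and all $x,x',y\in\mathcal K$:

- B1) $(\nabla\tilde f_i^n(x_i;y)-\nabla\tilde f_i^n(x_i';y))^T(x_i-x_i')\ge c\|x_i-x_i'\|^2$;
- B2) $\|\nabla\tilde f_i^n(x_i;y)-\nabla_iU(x)\|\le M_i\|x-y\|$.

Put $M=(\sum_iM_i^2)^{1/2}$. Condition B2 follows from gradient consistency, $\nabla\tilde f_i^n(x_i;x)=\nabla_iU(x)$, together with the Lipschitz property in [1, Lemma 6(ii)]. It therefore asks no more than the proofs in [1] use.

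*A motivating example.* Let $U=\sum_\ell f_\ell$, where $\nabla f_\ell$ is $L_\ell$-Lipschitz, and let $\mathcal C_i$ index some terms that are convex in $x_i$. The partial linearization of [1] is
$$
\tilde f_i(x_i;y)=\sum_{\ell\in\mathcal C_i}f_\ell(x_i,y_{-i})+\sum_{\ell\notin\mathcal C_i}\nabla_if_\ell(y)^T(x_i-y_i)+\frac{\tau_i}2(x_i-y_i)^TH_i(y)(x_i-y_i).
$$
Here B1 is the uniform strong convexity required in [1]. For bounded $H_i$, B2 holds with $M_i=\sum_\ell L_\ell+\tau_i\sup_y\|H_i(y)\|$.

## III. A Feasible Shadow Sequence

Let $\hat x_i^n$ minimize $\tilde f_i^n(\cdot\,;y^{n,i})$ over $\mathcal K_i$, where $y^{n,i}$ is the reference point of user $i$. An inexact iteration has the form
$$
x^{n+1}=x^n+\gamma^n(z^n-x^n),\qquad z^n=\hat x^n+e^n\in\mathcal K. \tag{3}
$$
We always assume $\gamma^n\in(0,1]$ and $\sum_n\gamma^n=\infty$.

In the Jacobi scheme $y^{n,i}=x^n$, and we set $\chi=0$. In Gauss-Seidel and mixed schemes each block $y_j^{n,i}$ is either $x_j^n$ or an already computed $x_j^{n+1}$, and we set $\chi=1$.

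### A. Where does the usual descent argument lose?

The descent lemma applied to (3) charges each error the amount $\gamma^n\|\nabla U(x^n)\|\|e^n\|$. The gradient need not vanish at a constrained solution, so this charge is of first order in the error. This is the source of the last condition in (1).

The charge is real but temporary. For $U(x)=x$ on $[0,1]$, an error moves the iterate away from the solution $0$, and later steps bring it back. To remove such excursions, we evaluate $U$ on the *shadow sequence*
$$
\tilde x^0=x^0,\qquad \tilde x^{n+1}=\tilde x^n+\gamma^nd^n,\qquad d^n=\hat x^n-\tilde x^n. \tag{4}
$$
It averages the exact best responses of the actual run, and is used only in the analysis. Errors reach it only through the reference points, where their cost is of second order.

### B. Properties of the shadow sequence

Define the elapsed time and the windows by
$$t_n=\sum_{j<n}\gamma^j,\qquad J_k=\{n:k\le t_n<k+1\},\qquad \nu_k=\min J_k .$$
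Every window is finite and nonempty, and
$$
\sum_{n\in J_k}\gamma^n<2,\qquad 1<\sum_{n\in J_k\cup J_{k+1}}\gamma^n<3. \tag{5}
$$
The aggregated error of a window and its discounted history are
$$
A_k=\max_{m\in J_k}\Big\|\sum_{n=\nu_k}^m\gamma^ne^n\Big\|,\qquad \omega_k=2\sum_{l=0}^k\exp(l+2-k)A_l .
$$
Young's convolution inequality gives
$$\sum_{k\le m}\omega_k^2\le24^2\sum_{k\le m}A_k^2. \tag{6}$$
Also, $A_k\to0$ implies $\omega_k\to0$.

**Proposition 1.** *Under A1, A2, B1, and B2, the following hold for $n\in J_k$.*

*(a) $\tilde x^n\in\mathcal K$, and both $\|x^n-\tilde x^n\|$ and $\|x^{n+1}-\tilde x^{n+1}\|$ are at most $\omega_k$.*

*(b) If $\gamma^n(L/2+\chi M)\le c-2\beta$ with $\beta>0$, then*
$$U(\tilde x^{n+1})\le U(\tilde x^n)-\beta\gamma^n\|d^n\|^2+\beta^{-1}M^2\gamma^n\omega_k^2. \tag{7}$$

*(c) Both $R(x^n)$ and $R(\tilde x^n)$ are at most $C_1(\|d^n\|+\omega_k)$, where $C_1=2M+L+2$.*

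*Proof:* See Appendix A.

## IV. Inexact Decomposition Algorithms

### A. Jacobi and Gauss-Seidel schemes

Algorithm 1 includes the three algorithms of [1].

> **Algorithm 1: Inexact SCA**
>
> **Data:** $x^0\in\mathcal K$ and $\{\gamma^n\}$. For $n=0,1,\dots$ and each user $i$:
>
> (S.1) Form the reference point $y^{n,i}$ as in Sec. III.
>
> (S.2) Compute $z_i^n\in\mathcal K_i$, with error $e_i^n=z_i^n-\hat x_i^n$.
>
> (S.3) Set $x_i^{n+1}=x_i^n+\gamma^n(z_i^n-x_i^n)$.

Our only further condition on the step-sizes is
$$
\limsup_n\gamma^n\,(L/2+\chi M)<c. \tag{8}
$$
It holds automatically if $\gamma^n\to0$.

**Theorem 2.** *Let $\{x^n\}$ be generated by Algorithm 1 under A1–A3, B1–B2, and (8).*

*(a) If $\sum_kA_k^2<\infty$, then $\{x^n\}$ is bounded, $U(x^n)$ converges, and $R(x^n)\to0$. In particular, limit points exist and all are stationary.*

*(b) If $A_k\to0$ and the set of stationary values has empty interior, then every limit point is stationary.*

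*(c) If $\gamma^n(L/2+\chi M)\le c-2\beta$ for all $n$ and some $\beta>0$, then for arbitrary errors*
$$
\min_{n\le m}R(x^n)^2\le\frac{C}{t_{m+1}}\Big(U(x^0)-U^\star+\sum_{k\le t_m}A_k^2\Big),
$$
*where $C$ depends only on $\beta$, $L$, and $M$.*

*Proof:* See Appendix B.

The inequality in (8) must be strict, although [1, Th. 3(a)] allows equality. For $U(x)=x^2/2$, the fully linearized surrogate with $\tau=1/2$ and $\gamma^n=1$ gives $x^{n+1}=-x^n$.

### B. The exact tolerance

Suppose now that all we know is $\|e^n\|\le\varepsilon^n$. Individual tolerances $\varepsilon_i^n$ give such a bound with $\varepsilon^n=\sum_i\varepsilon_i^n$. Then
$$A_k\le a_k:=\sum_{n\in J_k}\gamma^n\varepsilon^n .$$

Call the schedule $(\gamma^n,\varepsilon^n)$ *safe in dimension $N$* if the following holds: for every $N$-dimensional instance satisfying A1–A3, B1–B2, and (8), every run of Algorithm 1 with $\|e^n\|\le\varepsilon^n$ has only stationary limit points. Our main result characterizes these schedules.

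**Theorem 3.** *Let $\gamma^n\in(0,1]$, $\sum_n\gamma^n=\infty$, and $\varepsilon^n\ge0$.*

*(a) For $N\ge3$, the schedule is safe if and only if $\sum_ka_k^2<\infty$. Moreover, there is a single instance, with a fixed starting point, on which every other schedule admits a run with a nonstationary limit point.*

*(b) For $N\le2$, the schedule is safe if and only if $a_k\to0$.*

**Corollary 4.** *Each of the conditions $\sum_n\gamma^n(\varepsilon^n)^2<\infty$ and $\sum_n\gamma^n\varepsilon^n<\infty$ implies safety in every dimension. If $\varepsilon^n$ is nonincreasing, safety is equivalent to $\sum_n\gamma^n(\varepsilon^n)^2<\infty$ for $N\ge3$, and to $\varepsilon^n\to0$ for $N\le2$.*

*Proof:* See Appendix D.

**On the counterexamples.** They all use the simplest member of the framework of [1]: Jacobi updates with $\mathcal K=\mathbb R^N$, $\mathcal C_i=\emptyset$, and $\tau_iH_i$ the identity. Then $c=1$ and (3) becomes
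$$x^{n+1}=x^n-\gamma^n\nabla U(x^n)+\gamma^ne^n. \tag{9}$$
The lower bounds therefore apply to the gradient method as well.

The objective behind Theorem 3(a) has an arc of stationary points whose ends are joined by a straight downhill segment. Write $u_1=(1,0,0)$.

**Proposition 5.** *There are $\lambda\ge1$ and $\varphi:[0,1]\to\mathbb R^3$, with $\varphi(0)=0$, $\varphi(1)=u_1$, and*
$$\|\varphi(\theta)-\varphi(\theta')\|\le\lambda|\theta-\theta'|^{1/2}, \tag{10}$$
*that have the following property. For every $L>0$ there are $\eta\in(0,L]$ and a coercive $f:\mathbb R^3\to\mathbb R$ with $L$-Lipschitz gradient such that*
$$\nabla f(\varphi(\theta))=0,\qquad \nabla f(su_1)=\eta s(1-s)u_1,\qquad \theta,s\in[0,1]. \tag{11}$$

*Proof:* See Appendix C.

By (10), a displacement of size $a_k$ can advance $\theta$ by an amount of order $a_k^2$. If $\sum_k a_k^2=\infty$, the errors can carry the iterates up the arc infinitely often. After each ascent, the exact iteration slides down the segment through nonstationary points.

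## V. The Stochastic Case

Errors such as those of dithered quantization have zero conditional mean. Call $\{\xi^n\}$ a *martingale noise* if, for some filtration, $\xi^n$ is $\mathcal F^{n+1}$-measurable and $\mathbb E[\xi^n\mid\mathcal F^n]=0$. Step-sizes and tolerances remain deterministic.

**Theorem 6.**

*(a) Assume A1–A3, B1–B2, and (8). Let $e^n=b^n+\xi^n$, where $\|b^n\|\le\varepsilon^n$ and $\{\xi^n\}$ is a martingale noise. If*
$$\sum_ka_k^2+\sum_n(\gamma^n)^2\,\mathbb E\|\xi^n\|^2<\infty,$$
*then the conclusions of Theorem 2(a) hold almost surely.*

*(b) There is a coercive $U:\mathbb R^4\to\mathbb R$ with Lipschitz gradient that has the following property. Let $\sigma>0$ and $\rho\in(0,1)$, and let $\gamma^n$ be nonincreasing with*
$$\gamma^n\to0,\qquad n\gamma^n\to\infty,\qquad \sum_n(\gamma^n)^2=\infty .$$
*Then there are a starting point and a martingale noise $\{e^n\}$, with $\|e^n\|\le\sigma$ for all $n$, such that (9) has a nonstationary limit point with probability at least $1-\rho$.*

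*Proof:* See Appendix E.

Part (b) covers $\gamma^n=(n+1)^{-p}$ for every $p\in(0,1/2]$. It extends to $N>4$ by adding a quadratic in the extra variables. Thus the middle condition of (1), which is superfluous under the tolerances of Theorem 3, is the exact threshold for persistent bounded noise within this class of steps.

The boundedness of the noise is what makes (b) delicate. Under a moment bound alone, convergence can fail even for a contraction [17]. With bounded noise, all these power-law steps succeed under a negative drift condition [17], and for $N$ times differentiable objectives under growth conditions [9], [10]. Part (b) shows that the differentiability hypothesis of [9], [10] cannot simply be reduced to a Lipschitz gradient. (Our $U$ also has $\|\nabla U\|\to\infty$ at infinity, so the failure is not caused by flatness there.)

## VI. Extensions and Related Works

**Nonsmooth terms.** Theorems 2 and 6(a) extend to a coercive objective $U+G$, where $G(x)=\sum_ig_i(x_i)$ and each $g_i$ is convex and continuous on $\mathcal K_i$. Add $g_i$ to subproblem $i$, and replace $P_{\mathcal K}$ by the proximal map of $G$ on $\mathcal K$. The left side of (12) below then gains the term $G(\hat x^n)-G(\tilde x^n)$. Convexity gives
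$$G(\tilde x^{n+1})-G(\tilde x^n)\le\gamma^n\big(G(\hat x^n)-G(\tilde x^n)\big).$$
Hence (7) holds for $U+G$, and the remaining arguments are unchanged. Unlike [2], this needs neither a globally Lipschitz $G$ nor a bounded gradient for Gauss-Seidel updates. We do not treat the block selection rules of [2], [4].

**Earlier sufficient conditions.** For the unconstrained iteration (9), sufficiency of $\sum\gamma^n(\varepsilon^n)^2<\infty$ is a standard consequence of the descent lemma. The condition $A_k\to0$ goes back to Kushner and Clark [13], and its necessity for problems with a single attracting root is studied in [18]. Aggregated window errors are used by Tadić [14], and their square summability by Qiu, Ma, and Milzarek [15], for unconstrained stochastic gradient methods. Theorem 2 carries these conditions to constrained best responses with general surrogates. Its part (b) follows the familiar Sard argument; see [8], [10].

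The descent-based results [4], [5] are consistent with Theorem 3. They use information on the direction of the error, whereas a tolerance bounds only its size.

**Earlier counterexamples.** Arcs of critical points with nonconstant value are due to Whitney [16], and we use a curve of Assouad [19] to build ours. It is known that failure of the Sard property can produce nontrivial chain recurrence in gradient flows [20]. That qualitative fact does not say which error schedules cause failure. The pathological dynamics in [21], [22] concern nonsmooth functions. Transport by state-dependent noise is a known physical mechanism [23]. What is new here is the exact match with the sufficient condition for every schedule, the change at dimension three, and the multiscale construction that makes bounded martingale noise climb a critical arc.

## VII. Applications

### A. Power-law schedules

Let $\gamma^n=\gamma^0(n+1)^{-p}$ and $\varepsilon^n=(n+1)^{-q}$, with $q\ge0$. For $p=0$, take $\gamma^0$ small enough for (8).

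| Result | Step exponent | Tolerance exponent |
|---|---|---|
| [1, Th. 4] | $1/2<p\le1$ | $q>1-p$, sufficient |
| Theorem 3, $N\ge3$ | $0\le p\le1$ | $q>(1-p)/2$, necessary and sufficient |
| Theorem 3, $N\le2$ | $0\le p\le1$ | $q>0$, necessary and sufficient |

For $N\ge3$ the critical exponent is halved, and no further reduction is possible.

### B. Sum-rate maximization

Consider the weighted SISO sum-rate problem of [1, Sec. VII] with bounded polyhedral power sets. The objective is a linear combination of logarithms of positive affine functions. Its sum with the indicator of $\mathcal K$ is lower semicontinuous and definable in the o-minimal structure $\mathbb R_{\exp}$. Such a function has finitely many Clarke critical values [24]. By Theorem 2(b), *any* tolerances $\varepsilon^n\to0$ therefore suffice under (8). Limit points exist because $\mathcal K$ is compact.

## VIII. Conclusion

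We have characterized, in every dimension, the step-size and tolerance schedules under which inexact SCA has only stationary limit points. For bounded martingale noise we have shown that square summability of regular step-sizes is necessary from dimension four on. The stochastic counterexample uses noise that depends on the past. Whether it can be realized in dimension three, or with independent identically distributed additive noise, is not settled here.

## Appendix

### A. Proof of Proposition 1

(a) Feasibility follows from (4) and convexity. The difference $w^n=x^n-\tilde x^n$ satisfies $w^0=0$ and $w^{n+1}=(1-\gamma^n)w^n+\gamma^ne^n$. Therefore
$$w^m=\sum_{j<m}\pi_j\gamma^je^j,\qquad \pi_j=\prod_{j<h<m}(1-\gamma^h)\le\exp(t_{j+1}-t_m).$$
Take $m\in\{n,n+1\}$. Then $t_m\ge k$, and each $j<m$ lies in some $J_l$ with $l\le k$, where $t_{j+1}<l+2$. The weights $\pi_j$ are nonnegative and nondecreasing in $j$. Summation by parts therefore bounds the contribution of $J_l$ by $2\exp(l+2-k)A_l$. Summing over $l$ proves (a).

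(b) Each block of $y^{n,i}-\tilde x^n$ equals $w_j^n$ or $w_j^{n+1}+\gamma^nd_j^n$, and the second case requires $\chi=1$. Hence
$$\|y^{n,i}-\tilde x^n\|\le2\omega_k+\chi\gamma^n\|d^n\| .$$
Optimality of $\hat x_i^n$ gives $\nabla\tilde f_i^n(\hat x_i^n;y^{n,i})^Td_i^n\le0$. By B1, $\nabla\tilde f_i^n(\tilde x_i^n;y^{n,i})^Td_i^n\le-c\|d_i^n\|^2$. Apply B2 at $\tilde x^n$, sum over $i$, and use Cauchy-Schwarz:
$$\nabla U(\tilde x^n)^Td^n\le-(c-\chi M\gamma^n)\|d^n\|^2+2M\omega_k\|d^n\|. \tag{12}$$
The descent lemma now yields
$$U(\tilde x^{n+1})\le U(\tilde x^n)-2\beta\gamma^n\|d^n\|^2+2M\gamma^n\omega_k\|d^n\|,$$
and (7) follows from Young's inequality.

(c) Let $g_i=\nabla\tilde f_i^n(\hat x_i^n;y^{n,i})$, so that $\hat x^n=P_{\mathcal K}(\hat x^n-g)$. Nonexpansiveness of $P_{\mathcal K}$ and B2 give
$$R(\hat x^n)\le\|g-\nabla U(\hat x^n)\|\le M\max_i\|\hat x^n-y^{n,i}\|\le2M(\|d^n\|+\omega_k).$$
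Both $x^n$ and $\tilde x^n$ lie within $\|d^n\|+\omega_k$ of $\hat x^n$, and $R$ is $(2+L)$-Lipschitz. ∎

### B. Proof of Theorem 2

Write $\omega^n=\omega_k$ for $n\in J_k$. By (8), inequality (7) holds for some $\beta>0$ and all large $n$.

(a) By (5) and (6), $\sum_n\gamma^n(\omega^n)^2<\infty$. The sequence
$$U(\tilde x^n)+\beta^{-1}M^2\sum_{j\ge n}\gamma^j(\omega^j)^2$$
is bounded below and eventually decreases by at least $\beta\gamma^n\|d^n\|^2$ per step. Thus $U(\tilde x^n)$ converges and $\sum_n\gamma^n\|d^n\|^2<\infty$. Proposition 1(c) then gives $\sum_n\gamma^nR(\tilde x^n)^2<\infty$.

Put $B_k=J_k\cup J_{k+1}$. By (5) and the Lipschitz continuity of $R$,
$$
\max_{n\in B_k}R(\tilde x^n)\le\Big(\sum_{n\in B_k}\gamma^nR(\tilde x^n)^2\Big)^{1/2}+(2+L)\Big(3\sum_{n\in B_k}\gamma^n\|d^n\|^2\Big)^{1/2}\to0 .
$$
Since $x^n-\tilde x^n\to0$, also $R(x^n)\to0$. Up to this point we have used only that $U$ is bounded below. Coercivity makes both sequences bounded, and so $U(x^n)-U(\tilde x^n)\to0$.

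(b) Now $\omega^n\to0$. By Proposition 1, for each $r>0$ and all large $n$, the inequality $R(\tilde x^n)\ge r$ implies
$$\|d^n\|\ge\frac r{2C_1},\qquad U(\tilde x^{n+1})\le U(\tilde x^n)-\frac\beta2\gamma^n\|d^n\|^2. \tag{13}$$

Suppose $\bar x$ is a nonstationary limit point of $\{x^n\}$, and hence of $\{\tilde x^n\}$. Choose $r,\delta>0$ such that $R\ge r$ within distance $2\delta$ of $\bar x$. After any late visit within distance $\delta$ of $\bar x$, the shadow sequence must leave the $2\delta$-ball. Otherwise (13) and $\sum\gamma^n=\infty$ would drive $U$ to $-\infty$. In leaving, it travels a distance at least $\delta$, so $U$ falls by at least $\beta r\delta/(4C_1)$. Consequently
$$\liminf_nU(\tilde x^n)<U(\bar x)\le\limsup_nU(\tilde x^n).$$

The set of stationary values is closed by coercivity, and it has empty interior. We can therefore choose an interval $[\alpha_1,\alpha_2]$ free of stationary values with
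$$\liminf_nU(\tilde x^n)<\alpha_1<\alpha_2<U(\bar x).$$
On the compact set $\{x\in\mathcal K:\alpha_1\le U(x)\le\alpha_2\}$, the residual is bounded away from zero. By (13), late steps from this set decrease $U$. By (7), late steps from $\{U<\alpha_1\}$ increase $U$ by less than $\alpha_2-\alpha_1$. So $U(\tilde x^n)\le\alpha_2$ for all large $n$, a contradiction.

(c) Sum (7) over $n\le m$, and apply Proposition 1(c), (5), and (6). This bounds $\sum_{n\le m}\gamma^nR(x^n)^2$ by $C\big(U(x^0)-U^\star+\sum_{k\le t_m}A_k^2\big)$. Divide by $t_{m+1}$. ∎

### C. Proof of Proposition 5

We use three classical results.

- *Assouad* [19, §4]. There are $\varphi:[0,1]\to\mathbb R^3$ and $\lambda\ge1$ such that
$$\lambda^{-1}|\theta-\theta'|^{1/2}\le\|\varphi(\theta)-\varphi(\theta')\|\le\lambda|\theta-\theta'|^{1/2}. \tag{14}$$
- *Bunt and Motzkin* [25]. A nonempty closed subset of $\mathbb R^3$ in which every point of $\mathbb R^3$ has a unique nearest point is convex.
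- *Whitney extension* [26, Ch. VI]. Let $E\subset\mathbb R^3$ be compact. Suppose $F:E\to\mathbb R$ and $g:E\to\mathbb R^3$ satisfy, for some $C$ and all $x,y\in E$,
$$|F(y)-F(x)-g(x)^T(y-x)|\le C\|x-y\|^2,\qquad\|g(x)-g(y)\|\le C\|x-y\|. \tag{15}$$
Then $F$ extends to a function on $\mathbb R^3$ whose gradient is Lipschitz and equals $g$ on $E$.

*Choice of a chord.* The arc $\Gamma=\varphi([0,1])$ is not convex. Otherwise, dividing the segment from $\varphi(0)$ to $\varphi(1)$ into $m$ equal parts and using (14) would give $1\le\lambda^2\|\varphi(1)-\varphi(0)\|^2/m$ for every $m$.

Some point therefore has two nearest points on $\Gamma$. In other words, some open ball misses $\Gamma$ and has two points of $\Gamma$ on its boundary. Restrict $\varphi$ to the subarc between them, reparametrize affinely, and apply a similarity. After changing $\lambda$, we have (14) with $\varphi(0)=0$ and $\varphi(1)=u_1$.

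Let $o$ and $r$ be the center and radius of the ball. For $y=su_1$ with $s\in[0,1]$, we have $r^2-\|y-o\|^2=s(1-s)$. If $q\in\{0,u_1\}$ is the endpoint nearest to $y$, then every $x\in\Gamma$ satisfies
$$\|x-y\|\ge r-\|y-o\|\ge\frac{s(1-s)}{2r}\ge\frac{\|y-q\|}{4r}. \tag{16}$$

*Extension.* On $E=\Gamma\cup[0,u_1]$, prescribe
$$F(\varphi(\theta))=\theta,\quad g(\varphi(\theta))=0,\quad F(su_1)=3s^2-2s^3,\quad g(su_1)=6s(1-s)u_1 .$$
These definitions agree at the two common points. For two points of $\Gamma$, (15) follows from (14). For two points of the chord, it follows from Taylor's formula. For $x\in\Gamma$ and $y$ on the chord,
$$\|g(y)\|\le6\|y-q\|,\qquad|F(x)-F(y)|\le\lambda^2\|x-q\|^2+3\|y-q\|^2 .$$
By (16), both $\|y-q\|$ and $\|x-q\|$ are at most $(1+4r)\|x-y\|$. So (15) holds for this pair in either order.

Extend $F$ to $\mathbb R^3$. Multiply it by a smooth compactly supported function equal to one near $E$, and add the squared distance to a ball containing $E$. The result is coercive, has Lipschitz gradient, and has gradient $g$ on $E$. A small positive multiple is the required $f$. The bound $\eta\le L$ follows from (11) by letting $s\to0$. ∎

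### D. Proof of Theorem 3 and Corollary 4

We first show that the errors of one window can place the iterate exactly at a nearby target.

**Lemma 7.** *Consider (9), with $\nabla U$ being $1/8$-Lipschitz and $\nabla U(p)=0$. If $x^{\nu_k}$ and $q$ lie within $a_k/4$ of $p$, there are errors with $\|e^n\|\le\varepsilon^n$, $n\in J_k$, for which $x^{\nu_{k+1}}=q$.*

*Proof:* The case $a_k=0$ is trivial. Otherwise use $e^n=\varepsilon^nv$, with a single vector $\|v\|\le1$. Then
$$x^{\nu_{k+1}}=x^{\nu_k}+a_kv-h(v),\qquad h(v)=\sum_{n\in J_k}\gamma^n\nabla U(x^n),$$
and $h$ is continuous. Let $\Delta=\max_{n\in J_k}\|x^n-p\|$. By (5), $\Delta\le5a_k/4+\Delta/4$, so $\|h(v)\|\le\Delta/4<a_k/2$. The map $v\mapsto(q-x^{\nu_k}+h(v))/a_k$ thus sends the closed unit ball into itself. By Brouwer's theorem it has a fixed point, which gives the required errors. ∎

*Theorem 3(a).* Sufficiency is Theorem 2(a). For necessity, take $U=f$ from Proposition 5 with $L=1/8$, so that (8) holds for all step-sizes in $(0,1]$. If $N>3$, add $\|x'\|^2/16$ in the remaining variables $x'$ and keep them at zero.

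Let $\sum_ka_k^2=\infty$. Start at $x^0=0=\varphi(0)$ and repeat the following cycle.

1. *Ascent.* If window $k$ starts at $\varphi(\theta)$, use (10) and Lemma 7 to end it at $\varphi(\theta')$, where $\theta'=\min\{1,\theta+a_k^2/(16\lambda^2)\}$. Every tail of $\sum a_k^2$ diverges, so finitely many windows bring the iterate to $u_1$.

2. *Descent.* Wait at $u_1$ for a window with $a_k>0$. Use it to move to $s_0u_1$, where $s_0=1-\min\{a_k,1\}/4$. Then use zero errors. By (11), the iterates have the form $su_1$, with
$$s^+=s-\eta\gamma^ns(1-s).$$
The parameter stays in $(0,s_0]$ and decreases by at most $1/32$ per step. After elapsed time $T$ it is at most $\exp(-\eta(1-s_0)T)$. In particular, it visits $[1/4,3/4]$.

3. *Landing.* At the start of window $k$, the parameter is exponentially small in $k$. Since $\sum a_k^2=\infty$, we have $a_k\ge1/k$ infinitely often. So some window after that visit starts within $a_k/4$ of $0$. By Lemma 7, it can end exactly at $0$.

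The run visits the compact segment $\{su_1:1/4\le s\le3/4\}$ infinitely often. It has a limit point there, and this point is nonstationary by (11).

*Theorem 3(b), sufficiency.* By Theorem 2(b), it is enough to show that the stationary values form a null set. For interior points of a planar $\mathcal K$, this follows by localization from Bates's theorem [27]: the critical values of a $C^{1,1}$ function $\mathbb R^2\to\mathbb R$ have measure zero.

The rest of $\mathcal K$, or all of it when $N=1$, is covered by countably many Lipschitz curves $\psi:[0,1]\to\mathcal K$. Suppose $\psi$ is differentiable at $s\in(0,1)$ and $\psi(s)$ is stationary. Then $\nabla U(\psi(s))^T(\psi(s+h)-\psi(s))\ge0$ for both signs of $h$, so $(U\circ\psi)'(s)=0$. The Lipschitz function $U\circ\psi$ maps the zero set of its derivative, and every null set, to a null set. This proves the claim.

*Theorem 3(b), necessity.* Suppose $a_k\ge a>0$ infinitely often. Take $U(x)=\|x\|^2/16$ and fix $q$ with $\|q\|=a/4$. With zero errors the iterates tend to $0$. Wait until a window with $a_k\ge a$ starts within $a/4$ of $0$, steer to $q$ by Lemma 7, and repeat. Then $q$ is a nonstationary limit point.

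*Corollary 4.* We have $\sum_ka_k=\sum_n\gamma^n\varepsilon^n$. By (5) and Cauchy-Schwarz, $a_k^2\le2\sum_{n\in J_k}\gamma^n(\varepsilon^n)^2$. These facts give the sufficient conditions. If $\varepsilon^n$ is nonincreasing, (5) also gives $\varepsilon^n\le a_k+a_{k+1}$ for $n\in J_{k+2}$, which yields both converses. ∎

### E. Proof of Theorem 6

(a) Let $A_k^\xi$ be the aggregated error of $\{\xi^n\}$, so that $A_k\le a_k+A_k^\xi$. Doob's inequality gives
$$\mathbb E(A_k^\xi)^2\le4\sum_{n\in J_k}(\gamma^n)^2\,\mathbb E\|\xi^n\|^2 .$$
Hence $\sum_kA_k^2<\infty$ almost surely, and Theorem 2(a) applies.

(b) We add to the function of Proposition 5 a lattice of wells, whose spacing is set by a fourth coordinate. Zero-mean noise can move the iterate from a well to any chosen neighbor. We use this to follow the arc and the chord at ever finer spacings.

**Step 1: Moving between wells.** Let $W$ be the even, $1$-periodic function with
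$$W(s)=\tfrac12s^2\quad\text{for }|s|\le\tfrac14,\qquad W(s)=\tfrac1{16}-\tfrac12(s-\tfrac12)^2\quad\text{for }|s-\tfrac12|\le\tfrac14 .$$
Its derivative is Lipschitz, and $|W'|\le1/4$.

A *track* in $\mathbb R^4$ has a starting point $p$, a unit direction $u$, and $m\ge1$ cells of length $\ell$. Write points as $p+\ell(su+v)$, with $v\perp u$. The *tube* of the track is given by $-1/16\le s\le m+1/16$ and $\|v\|\le1/16$. The track is *regular* if, at each point of its tube,
$$\nabla U=\ell\big[(W'(s)-\mu)u+v+r\big],\qquad\|r\|\le\tfrac1{256},\qquad0\le\mu\le\tfrac{(m-s)_+}{256}, \tag{17}$$
where $\mu$ and $r$ may depend on the point.

Let $\zeta^n$ be independent fair signs. The *duration* of a set of iterations is the sum of their step-sizes. Put $\kappa=1/2240$.

**Lemma 8.** *Suppose that, at a stopping time, the iterate of (9) is within $\ell/32$ of the start of a regular track, and that $\gamma^n\le2^{-12}$ from then on. One can choose between $e^n=0$ and $e^n=\ell(\gamma^n)^{-1/2}\zeta^nu$, using only the past, so that the iterates stay in the tube and arrive within $\ell/64$ of $p+m\ell u$. The passage consists of $m+1$ stages. The duration $T$ of each stage satisfies $\mathbb E[\exp(\kappa T)]\le56$, conditionally on the history at its start.*

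*Proof:* Write $\gamma=\gamma^n$. By (17),
$$\|v^+\|\le(1-\gamma)\|v\|+\frac{\gamma}{256},\qquad s^+=s+\gamma b+\sqrt\gamma\,\zeta^n\mathbf 1_{\{\text{noise on}\}},$$
where $b=\mu-W'(s)-r^Tu$. In particular, $\|v\|\le1/16$ is preserved.

Stage $j\in\{0,\dots,m-1\}$ lasts until $s\ge j+1$, and may be empty. During this stage the noise is on exactly when $s\ge j-1/32$.

The stage starts with $s\ge j-1/16$, and this bound is preserved. Indeed, when the noise is off, $W'(s)=s-j<-1/32$, so $b\ge1/64$. When it is on, $b\ge-1/2$, so $s$ falls by at most $\gamma/2+\sqrt\gamma\le1/32$. Moreover, $s<m$ and $b\le(m-s)+1/2$ give $s^+\le m+1/32$. The iterates therefore stay in the tube.

To bound the duration, use the nonincreasing function
$$\Phi(s)=56-\exp(2\min\{s-j,2\})\in[1,56].$$
With the noise off, $s^+\ge s+\gamma/64$. With it on, $s^+\ge s-\gamma/2+\sqrt\gamma\,\zeta^n$. Both lower bounds are below $j+2$, and
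$$\exp(\gamma/32)\ge1+\frac\gamma{32},\qquad\exp(-\gamma)\cosh(2\sqrt\gamma)\ge(1-\gamma)(1+2\gamma)\ge1+\frac\gamma{32}.$$
Since $\exp(2(s-j))\ge7/8$, in both cases
$$\mathbb E[\Phi(s^+)\mid\text{past}]\le\Phi(s)-\frac\gamma{40}\le\exp(-\kappa\gamma)\,\Phi(s).$$
So $\Phi(s)\exp(\kappa\cdot\text{elapsed time})$, stopped at the end of the stage, is a supermartingale. Since $\sum\gamma^n=\infty$, Fatou's lemma shows that the stage ends almost surely and that $\mathbb E\exp(\kappa T)\le56$.

The last stage uses no noise and has a duration in $[3,4]$. Put $q=(s-m)u+v$. Initially $|s-m|\le1/32$ and $\|q\|\le1/8$. By (17),
$$q^+=(1-\gamma)q+\gamma(\mu u-r),\qquad\|\mu u-r\|\le\tfrac1{128}.$$
Thus $|s-m|\le1/32$ is preserved, and at the end $\|q\|\le\exp(-3)/8+1/128<1/64$. ∎

**Step 2: The objective.** Write points of $\mathbb R^4$ as $(x,y)\in\mathbb R^3\times\mathbb R$. From now on $k$ denotes a scale, which we call a *level*. Set
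$$\delta_k=2^{-k},\qquad V_k(x)=\delta_k^2\sum_{i=1}^3W(x_i/\delta_k).$$
Choose a smooth $\psi:[0,1]\to[0,1]$ equal to $0$ on $[0,1/4]$ and to $1$ on $[3/4,1]$. For $k\ge0$ and $y=\delta_{k+1}(1+h)$ with $h\in[0,1]$, define
$$V(x,y)=\delta_{k+1}^2W(h)+\psi(h)V_k(x)+(1-\psi(h))V_{k+1}(x).$$
Set $V=0$ for $y\le0$ and $V=V_0(x)$ for $y\ge1$.

The pieces match in value and gradient. On the slab $\delta_{k+1}\le y\le\delta_k$, the function $V$ is $\delta_k^2$ times one fixed function of $(x,y)/\delta_k$. Hence its gradient has a Lipschitz constant independent of $k$, and $V=O(y^2)$ and $\nabla V=O(y)$ as $y\downarrow0$. It follows that $V$ is bounded, $\nabla V$ is bounded and Lipschitz on $\mathbb R^4$, and $\nabla V(x,0)=0$.

At level $k\ge1$ we use three kinds of tracks:

- an edge of the lattice $\delta_k\mathbb Z^3\times\{\delta_k\}$, with $\ell=\delta_k$ and $m=1$;
- a vertical edge from $(P,\delta_k)$ to $(P,\delta_{k+1})$, where $P\in\delta_k\mathbb Z^3$, with $\ell=\delta_{k+1}$ and $m=1$;
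- the *return* from $(u_1,\delta_k)$ to $(0,\delta_k)$, with $\ell=\delta_k$ and $m=2^k$.

On each of their tubes,
$$V=\ell^2\big(W(s)+\|v\|^2/2\big). \tag{18}$$
For the first and third kinds, this holds because $V=V_k(x)+(y-\delta_k)^2/2$ when $|y-\delta_k|\le\delta_k/16$. For a vertical edge, it holds because $V_k(x)=V_{k+1}(x)=\|x-P\|^2/2$ throughout the tube.

Let $P_k(\theta)$ be a point of $\delta_k\mathbb Z^3$ nearest to $\varphi(\theta)$. Note that $P_k(0)=0$ and $P_k(1)=u_1$. We combine edges into two operations.

- A *climb* follows a shortest lattice path from $(P_k(\theta),\delta_k)$ to $(P_k(\theta+4^{-k}),\delta_k)$.
- A *refinement* takes the vertical edge from $(P_k(\theta),\delta_k)$, and then a shortest lattice path to $(P_{k+1}(\theta),\delta_{k+1})$.

By (10), each operation has at most $D=2\lambda+7$ edges. Moreover, on the tube of any such edge of length $\ell$, the point $x$ is within $D\ell$ of the arc.

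Take $f$ from Proposition 5 with $L=1/(256D)$, and define
$$U(x,y)=f(x)+V(x,y)+(|y|-1)_+^2 .$$
This function is coercive and has Lipschitz gradient. It does not depend on $\sigma$, $\rho$, or the step-sizes.

All the tracks we use are regular. For the edges of climbs and refinements, $\|\nabla f\|\le\ell/256$ on the tube, so (18) gives (17) with $\mu=0$. For a return, let $s'$ be the projection of $s$ onto $[0,m]$, and put $\varsigma=(m-s')\ell\in[0,1]$. Then $\|x-\varsigma u_1\|\le\ell/8$. By (11) and (18), condition (17) holds with $\mu=\eta(m-s')(1-\varsigma)$.

**Step 3: The schedule.** Let $m_k$ be the first index with $\sigma^2\gamma^{m_k}<4^{-k}$, and put $S_k=t_{m_k}$. Before time $S_k$, the noise of Lemma 8 on a track with $\ell\le\delta_k$ has norm at most $\sigma$. These deadlines satisfy
$$S_k/k\to\infty,\qquad\sum_k4^{-k}(S_k-S_{k-1})=\infty. \tag{19}$$
For the first claim, $n\gamma^n\to\infty$ implies both $t_n/\log n\to\infty$ and $m_k>\sigma^24^k$ for large $k$. For the second, the indices $m_{k-1}\le n<m_k$ satisfy $4^{-k}\gamma^n\ge\sigma^2(\gamma^n)^2/4$ by monotonicity.

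Put $C_0=\kappa^{-1}\log56$, $\alpha=1/(4C_0(D+2))$, and
$$Q_k=2^k\big\lfloor2^{-k}\alpha(S_k-S_{k-1})\big\rfloor .$$
Rounding loses at most $2^k$, so (19) gives $\sum_k4^{-k}Q_k=\infty$.

Choose $n_0$ with $\gamma^{n_0}\le2^{-12}$. By (19), we can choose $k_1\ge1$ such that
$$t_{n_0}+2C_0Dk+\kappa^{-1}\log(1/\rho)<S_k/2\qquad\text{for all }k\ge k_1. \tag{20}$$
Start at the stationary point $(0,\delta_{k_1})$, with $\theta=0$, and use no noise before iteration $n_0$. Then, for $k=k_1,k_1+1,\dots$, do the following:

1. Perform $Q_k$ climbs, each increasing $\theta$ by $4^{-k}$. Whenever $\theta$ reaches $1$, perform a return and reset $\theta=0$.
2. Perform one refinement.

This is a deterministic list of tracks. Each starts where the previous one ends, with the same or half the cell length. Lemma 8 therefore applies to all of them in turn. The list contains infinitely many returns, since $\sum_k4^{-k}Q_k=\infty$.

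**Step 4: The noise bound.** Level $k$ has at most $1+4^{-k}Q_k$ returns, and none if $Q_k=0$. Since $Q_k$ is a multiple of $2^k$, these returns contain at most $2Q_k$ cells. The level thus has at most $(D+2)Q_k+D$ cells, and at most twice as many stages. The number of stages up to the end of level $k$ is therefore at most
$$2(D+2)\alpha S_k+2Dk=\frac{S_k}{2C_0}+2Dk. \tag{21}$$

Let $\Theta_j$ be the total duration of the first $j$ stages. By Lemma 8, $56^{-j}\exp(\kappa\Theta_j)$ is a nonnegative supermartingale starting at one. By Ville's maximal inequality, with probability at least $1-\rho$,
$$\Theta_j\le C_0j+\kappa^{-1}\log(1/\rho)\qquad\text{for all }j .$$
On this event, (20) and (21) show that every level $k$ ends before time $S_k$. Hence $\|e^n\|\le\sigma$ throughout.

To enforce the bound on every sample path, switch the noise off permanently the first time its prescribed amplitude would exceed $\sigma$. This decision depends only on the past. The modified errors form a martingale noise bounded by $\sigma$, and the run is unchanged on the event above.

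**Step 5: The limit point.** During a return, the first coordinate passes from above $3/4$ to below $1/4$. By (17), it changes by less than $1/4$ per iteration. The iterates stay in the tube, so during a return at level $k$ one of them lies within $2\delta_k$ of
$$\Sigma=\{(su_1,0):1/4\le s\le3/4\}.$$
On the event of Step 4, returns occur at arbitrarily large levels. The run then has a limit point in the compact set $\Sigma$. At such a point, $\nabla U=(\eta s(1-s)u_1,0)\ne0$. ∎
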